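# A short proof of gauge uniqueness for the quadratic wave equation with an unknown source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lassas, Liimatainen, Pohjola and Tyni showed that local measurements for $\Box u+q_1u+q_2u^2=F$ on a globally hyperbolic manifold determine $(q_1,q_2,F)$ in a causal diamond, up to a natural gauge. We give a short proof. It uses one leading-order geometric optics formula, one integral identity applied twice, and uniqueness for the Fourier transform in one variable. We also show that the theorem fails in one space dimension.

## 1. The theorem

Let $(N,g)$ be a smooth globally hyperbolic Lorentzian manifold. Write $N=\mathbb R\times M$ and $g=-\beta\,dt^2+g_t$, where the slices $\{t\}\times M$ are Cauchy surfaces. Let $n=\dim M\ge2$, $\Box=-\operatorname{div}\nabla$ and $M_T=[0,T]\times M$. For $0<T_1<T_2<T$ and an open, relatively compact set $U'\subset M$, put
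$$U=[T_1,T_2]\times U',\qquad U^\circ=(T_1,T_2)\times U',\qquad D(U)=J^+(U)\cap J^-(U).$$
Fix an integer $s>n/2$ and let $E^s=\bigcap_{j=0}^sC^j([0,T];H^{s-j}_{\rm loc}(M))$. For fixed Cauchy data, consider
$$\Box u+q_1u+q_2u^2=F+f\ \text{ in }M_T,\qquad (u,\partial_tu)|_{t=0}=(\phi_1,\phi_2).\tag{1}$$
A *small source* is a real $f\in C_c^\infty(U^\circ)$ whose $E^s$ norm is less than some fixed positive number. A tilde marks objects belonging to a second set of coefficients.

**Theorem** ([1, Theorem 1.1]). *Let $q_1,q_2,\tilde q_1,\tilde q_2\in C^\infty(N)$ and $F,\tilde F\in E^s$, with $D(U)\subset\operatorname{supp}q_2$. Suppose that for every small source $f$ the two problems (1) have solutions $u_f,\tilde u_f\in E^{s+1}$, and that $u_f=\tilde u_f$ on $U$. Put $\varphi=\tilde u_0-u_0$. Then, on $D(U)$,*
$$q_2=\tilde q_2,\qquad q_1=\tilde q_1+2\tilde q_2\varphi,\qquad \tilde F=F+\Box\varphi+\tilde q_1\varphi+\tilde q_2\varphi^2.$$

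The range $s>n/2$ is that of the forward theory in [1]. The assumption $n\ge2$ is implicit in [1], whose proof uses two spatial directions. Section 7 shows that it is necessary.

### Previous work

Kurylev, Lassas and Uhlmann [2] introduced higher-order linearization for such problems. Lassas, Uhlmann and Wang [3] recovered nonlinear terms when there is no unknown potential or source. Feizmohammadi and Oksanen [4] recovered the potential for a known cubic nonlinearity.

The only proof of the theorem that I know is the original one [1]. It expands the third and fourth linearizations with four and five Gaussian beams crossing at a point. This requires a calculus for iterated beam interactions, complex stationary phase, subleading amplitudes, a degenerate limit of the beam directions, and control of further intersections of the beams.

More recently, Chen, Lu and Zhang [5] recovered general analytic nonlinearities together with the potential. They assume $n=3$, $F=0$, zero Cauchy data and no null cut points in the diamond. They use Lagrangian distributions and subleading symbols, and recover $q_2$ from a four-wave interaction.

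### What is new

The contribution is the proof, which needs none of that machinery.

Two waves that travel along the *same* rays with opposite phases have a non-oscillating product. This lets us read from the data the integrals of $q_2w$ along light rays leaving $U$, where $w$ is a backward linear wave. Those integrals let us simulate sources spread along the rays, outside $U$. Repeating the same computation with such a source gives, on each ray, a Fourier transform of
$$q_2(r)\int_r^1 q_2w\,d\rho .$$
Once this function is known pointwise, the theorem follows by differentiation.

The only asymptotic estimate is Lemma 2. It is a leading-order $L^2$ estimate with a real phase, and it uses one derivative of the potential $q_1+2q_2u_0$. It therefore covers $F\in E^s$ directly, whereas the beams in [1] are constructed for smooth potentials. No result of [1] is used.

Several ideas come from elsewhere:

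- Linearizing at a variable background solution goes back to Isakov [6].
- Non-oscillating products ("rectification") and paraxial phases are classical in nonlinear optics [7]. Rectification appears in an inverse problem in [8], where the reconstruction avoids it.
- Inversion of a weighted transform along a single geodesic was used for elliptic equations in [9].
- Earliest-arrival geodesics and the shortcut argument in Lemma 1 follow [2, 4].

## 2. Standard facts

**Causality** [10, Chapters 10 and 14]. The causal relation is closed and the sets $I^\pm(p)$ are open. For open $O$ we have $J^\pm(O)=I^\pm(O)$. For compact $K$, the sets $J^\pm(K)\cap M_T$ are compact. We also use the following form of [10, Theorem 10.51], obtained by applying it to subsegments in both time directions.

**(C)** If a causal curve joins two points that cannot be joined by a timelike curve, then it is an unbroken null geodesic, up to parametrization. No interior point of it is conjugate along it to any other of its points.

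We call such a geodesic *achronal*.

**Linear waves.** The space $E^s$ is an algebra, and $E^{s+1}\subset C^1(M_T)$. Let $Q\in E^{s+1}$. For compactly supported $k\in L^2(M_T)$, let $Gk$ and $G^*k$ be the unique solutions of $(\Box+Q)v=k$ with zero Cauchy data at $t=0$ and at $t=T$, respectively. They are supported in $J^+(\operatorname{supp}k)$ and $J^-(\operatorname{supp}k)$, respectively, and
$$\int h\,Gk\,dV=\int k\,G^*h\,dV .$$
On functions supported in a fixed compact set, $G$ and $G^*$ are bounded $L^2\to H^1$ and $E^s\to E^{s+1}$. These are the usual energy estimates ([11], [12, Appendix III]), with the potential absorbed by Gronwall's inequality.

**Linearization.** Write $a=q_2$ and $Q_f=q_1+2au_f$, and let $G_f,G_f^*$ be the operators for the potential $Q_f$. Solutions of (1) are unique, because the difference of two solves a homogeneous linear equation.

For $k\in C_c^\infty((0,T)\times M)$, the equation for $v=u_{f+k}-u_f$ is $v=G_f(k-av^2)$. By the implicit function theorem, it has a solution depending smoothly on $k$, for $k$ small and supported in a fixed compact set. If $\partial_k$ denotes the derivative with respect to $f$ in the direction $k$, then
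$$\partial_ku_f=G_fk,\qquad \partial_l(G_fk)=-2G_f(a\,G_fl\,G_fk).$$
For $h\in C_c^\infty(U^\circ)$ and $w_f=G_f^*h$, it follows that
$$\partial_k\int h\,u_f\,dV=\int w_f\,k\,dV,\qquad \partial_l\int w_f\,k\,dV=-2\int a\,w_f\,G_fl\,G_fk\,dV.\tag{2}$$
We extend these formulas to complex $k$ and $l$ by linearity.

## 3. Tubes of light rays

A *future tube* is a coordinate chart
$$\mathcal T=\{(r,y)\in\mathbb R\times\mathbb R^n:\ -\varepsilon<r<1+\varepsilon,\ |y|<\varepsilon\}$$
in $(0,T)\times M$ such that
$$\partial_r=\nabla y_1,\tag{3}$$
this null vector field points to the future, and the *entrance* $\mathcal T_{\rm in}=\{r\le0\}$ lies in $U^\circ$. The *exit* is $\mathcal T_{\rm out}=\{r\ge1\}$. A *past tube* is defined in the same way, with $\partial_r$ pointing to the past. A tube *passes through* $p$ if $p=(r_0,0)$ with $0<r_0<1$.

Put $D^\circ=I^+(U^\circ)\cap I^-(U^\circ)$.

**Lemma 1.** *Through each $p\in D^\circ$ pass a future tube $\mathcal T$ and a past tube $\hat{\mathcal T}$, with coordinates $(r,y)$ and $(\hat r,\hat y)$, such that:*

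*(i) $\partial_r\hat y_1\ne0$ at $p$;*

*(ii) $J^+(\mathcal T_{\rm out})\cap J^-(\hat{\mathcal T}_{\rm in})=\emptyset$;*

*(iii) for some $\delta>0$, we have $t>t(p)+\delta$ on $\mathcal T_{\rm out}$ and $t<t(p)-\delta$ on $\hat{\mathcal T}_{\rm out}$.*

*Proof.* **The two rays.** For a nonempty open set of $x\in U'$, the line $\mathbb R\times\{x\}$ misses $p$ and meets $U^\circ\cap I^+(p)$. The earliest point $\hat z$ of $J^+(p)$ on such a line lies in $U^\circ\setminus I^+(p)$. So a past-directed achronal geodesic $\hat\gamma$ runs from $\hat z$ to $p$.

In the same way, a future-directed achronal geodesic $\gamma$ runs from some $z\in U^\circ$ to $p$. Since $n\ge2$, the maximal extension of $\hat\gamma$ projects to a set of measure zero in $M$. We choose the line containing $z$ to miss this extension. Then $\gamma$ and $\hat\gamma$ are not tangent at $p$.

**The charts.** Fix an interior point $o\in U^\circ$ of $\gamma$. By (C), we can extend $\gamma$ slightly beyond $p$ without meeting a point conjugate to $o$. Parametrize the extended segment affinely so that it ends at $\gamma(1)$ and
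$$o=\gamma(-r_1)\ \text{ with } r_1>0,\qquad \gamma(0)\in U^\circ,\qquad p\in\gamma((0,1)).$$

Take a timelike curve $\mu$ with $\mu(0)=o$ and $\langle\dot\mu(0),\dot\gamma(-r_1)\rangle=1$. The null vectors $\ell$ at $\mu(y_1)$ with $\langle\dot\mu,\ell\rangle=1$ form an $(n-1)$-sphere. Parametrize them smoothly as $\ell(y)$, where $y_2,\dots,y_n$ are local coordinates on the sphere and $\ell(0)=\dot\gamma(-r_1)$. Set
$$X(r,y)=\exp_{\mu(y_1)}\big((r+r_1)\ell(y)\big).$$
The $r$-curves are null geodesics, so $\partial_r\langle X_r,X_{y_j}\rangle=\frac12\partial_{y_j}\langle X_r,X_r\rangle=0$. Evaluating at $r=-r_1$ gives
$$\langle X_r,X_r\rangle=0,\qquad\langle X_r,X_{y_j}\rangle=\delta_{1j}.\tag{4}$$
On $[0,1]\times\{0\}$, the vectors $X_r,X_{y_2},\dots,X_{y_n}$ are independent, because there are no points conjugate to $o$. They are orthogonal to $X_r$, while $X_{y_1}$ is not. Hence $dX$ is invertible there. As $\gamma$ is injective, $X$ is a chart for small $\varepsilon$, and (4) is equivalent to (3). This gives $\mathcal T$. The same construction for $\hat\gamma$ gives $\hat{\mathcal T}$.

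**The three properties.** We have $\partial_r\hat y_1=\langle\partial_r,\partial_{\hat r}\rangle$, and non-parallel null vectors are never orthogonal. This proves (i).

If $\hat\gamma(0)\in J^+(\gamma(1))$, there is a causal curve $p\to\gamma(1)\to\hat\gamma(0)\to\hat z$ that starts along $\gamma$ and ends along $\hat\gamma$. By (C) it is a single geodesic, so $\gamma$ and $\hat\gamma$ are tangent at $p$, a contradiction. Since the causal relation is closed, (ii) holds for small $\varepsilon$. So does (iii), because $t$ is strictly monotone along both rays. ∎

## 4. Geometric optics in a tube

In a future tube, write $dV=A^{-2}\,dr\,dy$ with $A>0$. By (3), $dy_2$ is orthogonal to the null covector $dy_1$. It is not parallel to $dy_1$, so it is spacelike. Thus
$$m(r,y)=\frac12\int_0^r\langle dy_2,dy_2\rangle(\rho,y)\,d\rho\qquad\text{satisfies}\qquad\partial_rm>0.$$
For fixed $\eta\in\mathbb R$ and a large parameter $\lambda$, define
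$$\Theta=\lambda^2y_1+\lambda\eta y_2-\eta^2m,\qquad W_\pm=Ae^{\pm i\Theta}.$$
For $b\in C_c^\infty(\mathcal T)$, put $\mathcal Ib(r,y)=\int_{-\varepsilon}^rb(\rho,y)\,d\rho$. Functions on $\mathcal T$ are extended by zero.

**Lemma 2.** *For every $Q\in E^{s+1}$ and $b\in C_c^\infty(\mathcal T)$, as $\lambda\to\infty$,*
$$G(\mp2i\lambda^2W_\pm b)=W_\pm\,\mathcal Ib+O(\lambda^{-1})\quad\text{in }L^2\big(M_T\setminus J^+(\mathcal T_{\rm out})\big).$$
*In a past tube the same holds with $G^*$ and $J^-$.*

*Proof.* Choose $B\in C_c^\infty(\mathcal T)$ equal to $\mathcal Ib$ for $r\le1$. Then
$$e^{\mp i\Theta}(\Box+Q)(W_\pm B)=\langle d\Theta,d\Theta\rangle AB\mp i\big(2\langle d\Theta,d(AB)\rangle+AB\operatorname{div}\nabla\Theta\big)+(\Box+Q)(AB).$$
The right side is a polynomial in $\lambda$. In $\langle d\Theta,d\Theta\rangle$, the coefficients of $\lambda^4$ and $\lambda^3$ vanish by (3). The coefficient of $\lambda^2$ is $\eta^2(\langle dy_2,dy_2\rangle-2\partial_rm)=0$. Since $\operatorname{div}\partial_r=-2\partial_rA/A$, the coefficient of $\lambda^2$ in the large bracket is $2A\,\partial_rB$. Therefore
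$$(\Box+Q)(W_\pm B)=\mp2i\lambda^2W_\pm\partial_rB+e_\lambda,\qquad e_\lambda=e^{\pm i\Theta}(\lambda c_1+c_0),\tag{5}$$
where $c_0,c_1\in C^1$ are independent of $\lambda$ and supported in $\operatorname{supp}B$.

Write $e_\lambda=e^{\pm i\lambda^2y_1}c_\lambda$. Both $c_\lambda$ and $\partial_{y_1}c_\lambda$ are uniformly $O(\lambda)$. For $k\in L^2$ supported in the compact set $J^+(\operatorname{supp}B)\cap M_T$, one integration by parts in $y_1$ gives
$$\Big|\int k\,Ge_\lambda\,dV\Big|=\Big|\int e_\lambda\,G^*k\,dV\Big|\le C\lambda^{-1}\|G^*k\|_{H^1}\le C'\lambda^{-1}\|k\|_{L^2}.$$
So $\|Ge_\lambda\|_{L^2}=O(\lambda^{-1})$. Now apply $G$ to (5), and note that $\partial_rB-b$ is supported in $\mathcal T_{\rm out}$. The statement for past tubes follows by reversing time. ∎

Fix $\zeta\in C_c^\infty(-\varepsilon,1+\varepsilon)$ with $\zeta=1$ near $[0,1]$. For $\chi\in C_c^\infty(\{|y|<\varepsilon\})$, the source
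$$l_\lambda=-2i\lambda^2W_+\,\mathbf 1_{\{r<0\}}\,\zeta'(r)\chi(y)$$
is smooth, supported in $\mathcal T_{\rm in}\subset U^\circ$, and independent of $Q$. Lemma 2 gives
$$Gl_\lambda=W_+\zeta\chi+O(\lambda^{-1})\quad\text{in }L^2\big(M_T\setminus J^+(\mathcal T_{\rm out})\big).\tag{6}$$

## 5. A pointwise identity

From now on, assume the hypotheses of the theorem. Fix $p\in D^\circ$, the tubes of Lemma 1, and a smooth $h$ with compact support in $\hat{\mathcal T}_{\rm in}$. The waves $w_f=G_f^*h$ and $\tilde w_f=\tilde G_f^*h$ are bounded and $C^1$. By (ii), they vanish on $J^+(\mathcal T_{\rm out})$. In $\mathcal T$, define
$$R_f(r,y)=\int_r^1(\zeta aw_f)(\rho,y)\,d\rho,\qquad \tilde R_f(r,y)=\int_r^1(\zeta\tilde a\tilde w_f)(\rho,y)\,d\rho .$$

**Lemma 3.** *Fix $\eta\in\mathbb R$ and $b,\tilde b\in C_c^\infty(\mathcal T)$. Suppose that*
$$\int w_f\,W_-b\,dV=\int\tilde w_f\,W_-\tilde b\,dV\tag{7}$$
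*for all $\lambda$ and all small sources $f$. Then $\int bR_f\,dr=\int\tilde b\tilde R_f\,dr$ for all $y$ and all small sources $f$.*

*Proof.* For fixed $\lambda$, differentiate (7) with respect to $f$ in the direction $l_\lambda$. By (2), the quantity
$$\int aw_f\;G_fl_\lambda\;G_f(2i\lambda^2W_-b)\,dV$$
equals its tilde counterpart. Let $\lambda\to\infty$. Since $w_f$ is bounded and vanishes on $J^+(\mathcal T_{\rm out})$, we may insert (6) and Lemma 2. As $W_+W_-\,dV=dr\,dy$, the limit is
$$\iint aw_f\,\zeta\chi\;\mathcal Ib\;dr\,dy=\int\chi(y)\int bR_f\,dr\,dy .$$
The same holds with tildes, and $\chi$ is arbitrary. ∎

**Proposition 4.** *For every small source $f$, we have $aR_f=\tilde a\tilde R_f$ on $\{0\le r\le1\}\subset\mathcal T$.*

*Proof.* We apply Lemma 3 twice.

First let $b=\tilde b$ be any test function supported in $\mathcal T_{\rm in}$. Then $W_-b$ is supported in $U^\circ$, so (7) follows from $u_f|_U=\tilde u_f|_U$ and the first formula in (2). Hence $R_f=\tilde R_f$ in $\mathcal T_{\rm in}$. Taking $r$ near $-\varepsilon$ gives
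$$\int\zeta aw_f\,dr=\int\zeta\tilde a\tilde w_f\,dr\quad\text{for all }y\text{ and all small }f.\tag{8}$$

Next, for any $\eta\in\mathbb R$ and any test function $\chi(y)$, let
$$b=\chi\zeta Ae^{-i\eta^2m}\,a,\qquad\tilde b=\chi\zeta Ae^{-i\eta^2m}\,\tilde a .$$
Then
$$w_f\,W_-b\,dV=\Big[\chi(y)\,e^{-i(\lambda^2y_1+\lambda\eta y_2)}\Big]\,\zeta aw_f\,dr\,dy,$$
and likewise with tildes. The bracket does not depend on $r$, so (7) follows from (8). Since $\chi$ is arbitrary, Lemma 3 gives
$$\int e^{-i\eta^2m}\,\zeta A\,\big(aR_f-\tilde a\tilde R_f\big)\,dr=0\quad\text{for all }y\text{ and }\eta .$$
Fix $y$. As $\partial_rm>0$, we can use $m$ as the variable of integration. The identity then says that the Fourier transform of the continuous, compactly supported function $\zeta A(aR_f-\tilde a\tilde R_f)/\partial_rm$ vanishes on $[0,\infty)$. This transform is entire, so the function is zero. ∎

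## 6. Proof of the theorem

**Step 1: $Q_f=\tilde Q_f$ in $D^\circ$ for every small source $f$.**

Fix $f$ and omit it from the notation. The open set $D^\circ$ lies in $\operatorname{supp}a$. By continuity, it therefore suffices to treat points $p\in D^\circ$ with $a(p)\neq0$.

Take the tubes of Lemma 1 and put $\theta=\hat y_1$. Let $O$ be a small neighbourhood of $p$, relatively compact in both tubes, on which
$$0<r<1,\qquad 0<\hat r<1,\qquad t>t(p)-\delta,\qquad a\ne0,\qquad \partial_r\theta\neq0 .$$
Apply (6) in the past tube, with $\eta=0$ and $\chi(\hat y)=1$ on $O$. This gives sources $h_\lambda$ supported in $\hat{\mathcal T}_{\rm in}$. By (iii), the waves $w=G^*h_\lambda$ and $\tilde w=\tilde G^*h_\lambda$ are bounded in $L^2(M_T\cap\{t>t(p)-\delta\})$ as $\lambda\to\infty$, and
$$e^{-i\lambda^2\theta}w\to\hat A,\qquad e^{-i\lambda^2\theta}\tilde w\to\hat A\qquad\text{in }L^2(O).\tag{9}$$
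Here $\hat A>0$ is the amplitude of the past tube.

Put $\kappa=\tilde a/a\in C^\infty(O)$. Proposition 4 with $h=h_\lambda$ gives $R=\kappa\tilde R$ on $O$. Differentiating in $r$ gives
$$a\,(\kappa^2\tilde w-w)=(\partial_r\kappa)\,\tilde R\quad\text{on }O.\tag{10}$$
The rays running forward from $O$ stay in $\{t>t(p)-\delta\}$. Hence $\tilde R$ and $\partial_r\tilde R=-\tilde a\tilde w$ are bounded in $L^2(O)$. Since $\partial_r\theta\ne0$, one integration by parts in $r$ shows that $e^{-i\lambda^2\theta}\tilde R\to0$ as a distribution on $O$.

Multiply (10) by $e^{-i\lambda^2\theta}$ and use (9). The limit is $a\hat A(\kappa^2-1)=0$. So $\kappa^2=1$, and therefore $\partial_r\kappa=0$. Now (10) says that $w=\tilde w$ on $O$ for every $\lambda$. From
$$(\Box+Q)w=h_\lambda=(\Box+\tilde Q)\tilde w$$
we get $(Q-\tilde Q)w=0$ on $O$. By (9), $Q=\tilde Q$ on $O$.

**Step 2: $a=\tilde a$ in $D^\circ$.**

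Step 1 says that
$$q_1+2au_f=\tilde q_1+2\tilde a\tilde u_f\quad\text{in }D^\circ\tag{11}$$
for all small sources $f$. Given any $p\in D^\circ$, take the future tube of Lemma 1 and choose $\chi=1$ near $0$. Differentiating (11) at $f=0$ in the direction $l_\lambda$ gives $a\,G_0l_\lambda=\tilde a\,\tilde G_0l_\lambda$. Multiply by $e^{-i\Theta}$ and let $\lambda\to\infty$. By (6) and (iii), $(a-\tilde a)A=0$ near $p$.

**Step 3: the gauge relations.**

We have $D(U)\subset\overline{D^\circ}$. Indeed, $U$ lies in the closure of $U^\circ\subset D^\circ$. A point $p\in D(U)\setminus U$ is an interior point of a causal curve with both ends in $U$. Since $t$ increases strictly along this curve and $U'$ is open, the curve meets $U^\circ$ both before and after $p$. Thus $p\in J^+(U^\circ)\cap J^-(U^\circ)=D^\circ$.

By continuity, Step 2 and (11) at $f=0$ give $q_2=\tilde q_2$ and $q_1=\tilde q_1+2\tilde q_2\varphi$ on $D(U)$. Finally, subtracting the equations for $u_0$ and $\tilde u_0=u_0+\varphi$ gives
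$$\tilde F-F-\Box\varphi-\tilde q_1\varphi-\tilde q_2\varphi^2=(\tilde q_1+2\tilde q_2\varphi-q_1)\,u_0+(\tilde q_2-q_2)\,u_0^2 .$$
The right side vanishes on $D(U)$. ∎

## 7. The theorem is false for $n=1$

This example is not needed for the proof. It shows that the restriction $n\ge2$ cannot be removed.

On $\mathbb R^2$, take
$$g=-dt^2+c(x-t)^{-2}dx^2,\qquad c(\sigma)=\frac14+\frac1{2(1+\sigma^2)},$$
and use the time interval $[-2,2]$ in place of $[0,T]$. The functions
$$\alpha_\pm=t+\int_0^{x-t}\frac{d\sigma}{1\mp c(\sigma)}$$
are global bi-Lipschitz coordinates, and $\alpha_\pm$ is constant on the light rays $\dot x=\pm c(x-t)$.

Let $x_\pm(t)$ be the two rays through the origin. Both are odd in $t$. For $t>0$ we have $|x_+-t|<t<|x_--t|$, so $|\dot x_+|>|\dot x_-|$. Choose $d$ with $|x_-(1)|<d<x_+(1)<1$, and put $U=[-1,1]\times\{d<|x|<1\}$. The origin lies in $D(U)$, because of the ray $x_+$. The other ray, $\{\alpha_-=0\}$, misses $\overline U$.

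Let $\psi$ be a diffeomorphism of $\mathbb R$ with $\psi(0)=0$ and $\psi'(0)=2$, equal to the identity outside a short interval. Put $\Psi(\alpha_+,\alpha_-)=(\alpha_+,\psi(\alpha_-))$. If the interval is short enough, $\Psi$ is the identity near $\overline U$ and changes $t$ by less than $1$. It preserves the causal order, and $\Psi^*g=\omega g$ with $\omega>0$ and $\omega(0,0)=2$. In two dimensions this implies
$$\Box(u\circ\Psi)=\omega\cdot(\Box u)\circ\Psi .$$

For small $f$, let $u$ be the solution of $\Box u+u^2=f$ on $\{t<3\}$ supported in $J^+(\overline U)$. Then $\tilde u=u\circ\Psi$ solves $\Box\tilde u+\omega\tilde u^2=f$ on $\{t\le2\}$. It is also supported in $J^+(\overline U)$, and it equals $u$ on $U$. So the triples $(0,1,0)$ and $(0,\omega,0)$ give the same measurements, although $q_2\ne\tilde q_2$ at the origin.
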